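\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\title{The number of mixed volumes in McMullen's conjecture.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\qed{ Q.E.D.}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\pt{\partial}
\def\Ome{\Omega}
\def\ome{\omega}
\def\lam{\lambda}
\def\cc{\mathcal{C}}
\def\ce{\mathcal{E}}
\def\cm{\mathcal{M}}
\def\cn{\mathcal{N}}
\def\cp{\mathcal{P}}
\def\fp{\mathfrak{p}}
\def\Sym{\mathrm{Sym}}
\def\vol{\mathrm{vol}}
\def\tr{\mathrm{tr}}

\begin{document}
\maketitle
\begin{abstract}
A smooth translation invariant valuation on convex bodies in
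$\RR^n$ is known to be a finite linear combination of mixed volumes.
We study how many terms this takes. In degree $k$ the answer is
governed by the Narayana number
$\nu_k=\frac1{n-1}\binom{n-1}{k}\binom{n-1}{k-1}$. Integrals against
$\nu_k+1$ fixed mixed area measures give all smooth valuations, and
fewer than $\nu_k$ such measures with smooth reference bodies do not
even give a dense subspace. The least sufficient number of mixed
volumes $V(K[k],L[n-k])$ with smooth $L$ lies between $\nu_k$ and
$2\nu_k+2$. For the valuations $\vol(K+L)$ the same bounds hold with
the Catalan number in place of $\nu_k$.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction.}\setcounter{subsection}{1}
This article is about the length of the shortest expression of a
smooth valuation through mixed volumes. We begin with the
definitions. By a convex body we mean a non-empty convex compact
subset of $\RR^n$, $n\geq2$.

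\begin{definition}
a) A real function $\phi$ on convex bodies is a valuation if
$\phi(K\cup L)+\phi(K\cap L)=\phi(K)+\phi(L)$ whenever $K\cup L$ is
convex. The Banach space of continuous translation invariant
valuations is denoted by $Val$, and its subspace of $k$-homogeneous
elements by $Val_k$.

b) A valuation $\phi\in Val$ is smooth if the map $g\mapsto\phi\circ g$
from $GL_n(\RR)$ to $Val$ is $C^\infty$. Smooth valuations form dense
subspaces $Val^{sm}\subset Val$ and $Val_k^{sm}\subset Val_k$.

c) A convex body is called smooth if its boundary is $C^\infty$ and
has positive Gauss curvature.
\end{definition}

Mixed volumes $V(\dots)$ and mixed area measures $S(\dots)$ are
treated in Schneider's book \cite{schneider}. The symbol $K[k]$ stands
for $k$ copies of $K$.

McMullen \cite{mcmullen-80} conjectured that mixed volumes span a
dense subspace of $Val$, and Alesker \cite{alesker-irr} proved this.
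Alesker \cite{alesker-mult} also expressed every smooth valuation as a
convergent series of mixed volumes. Knoerr \cite{knoerr}, and
independently van Handel (see \cite{knoerr}), found that a finite sum
is enough. Knoerr's theorem writes every $\phi\in Val_k^{sm}$ as a sum
of integrals against
$$\binom{\binom{n+1}{2}+n-k-1}{n-k-1}$$
fixed mixed area measures, and hence as a combination of twice as many
mixed volumes. The same family of measures is used in
\cite{knoerr-area}. We know of no better general upper bound, and of no
non-trivial lower bound.

For $1\leq k\leq n-1$ put
$$\nu_k=\frac1{n-1}\binom{n-1}{k}\binom{n-1}{k-1},\qquad
C_{n-1}=\sum_{k=1}^{n-1}\nu_k=\frac1n\binom{2n-2}{n-1}.$$
These are the Narayana and the Catalan numbers. We prove in Theorem
\ref{area-1} that for generic smooth bodies $L_0,\dots,L_{\nu_k}$ every
$\phi\in Val_k^{sm}$ has the form
\begin{equation}\label{rep}
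\phi(K)=\sum_{i=0}^{\nu_k}\int_{S^{n-1}}f_i\,dS(K[k],L_i[n-k-1]),\qquad
f_i\in C^\infty(S^{n-1}).
\end{equation}
With fewer than $\nu_k$ measures, and any smooth reference bodies, such
sums are not dense in $Val_k$. Behind (\ref{rep}) there is a local
statement: every mixed area measure of degree $k$ with smooth reference
bodies is obtained from the measures in (\ref{rep}) by linear
differential operators. For this statement and $k\leq n-2$ the least
number of measures is exactly $\nu_k+1$ (Theorem \ref{area-2}).

Next we let the bodies depend on the valuation. Let $w(n,k)$ be the
least $N$ such that every $\phi\in Val_k^{sm}$ is a linear combination of
$N$ valuations $V(\cdot[k],L[n-k])$ with smooth $L$. Let $w(n)$ be the least
$N$ such that every $\phi\in Val^{sm}$ is, up to a constant and a multiple
of the volume, a linear combination of $N$ valuations $\vol(\cdot+L)$ with
smooth $L$. Theorems \ref{upper} and \ref{lower} give
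$$\nu_k\leq w(n,k)\leq2\nu_k+2,\qquad C_{n-1}\leq w(n)\leq 2C_{n-1}+2.$$
If arbitrary mixed volumes of arbitrary convex bodies are allowed, the
lower bound drops at most by a factor $n^3$. So in the middle degree the
number of mixed volumes needed is $4^n$ up to a power of $n$, while the
bound of \cite{knoerr} is $n^{(1/2+o(1))n}$. For $n=10$, $k=5$ we have
$1764\leq w(10,5)\leq3530$, and \cite{knoerr} uses $910252$ mixed volumes.

Two gaps remain. We do not decide whether $\nu_k$ terms can replace
$\nu_k+1$ in (\ref{rep}) when $2\leq k\leq n-2$, and we do not remove the
factor $2$ in the bounds for $w$.

The proofs use Alesker's description of smooth valuations by
differential forms \cite{alesker-man}. Like Knoerr, we then work with
Hessians of support functions. In \cite{knoerr} the products of Hessians
span the relevant bundle at each point. Our generators are too few for
that, and we use their derivatives as well. That a generic
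underdetermined linear system can be solved by a differential operator
is a theorem of Gromov (\cite{gromov}, Section 2.3.8). From there we take
the ideas of counting jets and of excluding characteristic submanifolds;
see De Leo \cite{deleo} for their use in isometric immersions. Gromov's
theorem itself does not apply, since our coefficients are minors of
Hessians and are far from generic.

Here is the plan. Section \ref{background} collects known facts on minors
(Subsection \ref{minors}), on valuations (Subsection \ref{val}) and on
differential operators (Subsection \ref{ops}).

In Section \ref{regular} we estimate the codimension of the set where our
system has no non-characteristic direction.

In Section \ref{inverse} we construct a differential left inverse of the
system (Proposition \ref{global}).

Section \ref{area} contains the theorems on mixed area measures, and
Section \ref{volumes} those on mixed volumes.

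\section{Background.}\label{background}
The material of this section is known; we give short proofs where this
is convenient. We write $m=n-1$ and $S=S^{n-1}$. Facts on the dimension of
semialgebraic sets are used as in \cite{bcr}.

\subsection{Minors of symmetric matrices.}\label{minors}
Let $U$ be a Euclidean space of dimension $d$, and let
$\Sym(U)\subset U\otimes U$ be the space of symmetric matrices, viewed also
as quadratic forms. Let $\cm_j(U)$ be the space of polynomials on $\Sym(U)$
spanned by the $j\times j$ minors; $\cm_0(U)=\RR$. It is the irreducible
$GL(U)$-module whose diagram has two columns of length $j$ (see
\cite{dp}), so
\begin{equation}\label{dim}
\dim\cm_j(U)=\frac1{d+1}\binom{d+1}{j}\binom{d+1}{j+1}.
\end{equation}
For a subspace $H\subset U$, restriction of forms gives an inclusion
$\cm_j(H)\subset\cm_j(U)$.

Multiply in $\Lambda U\otimes\Lambda U$ by the rule
$(\alpha\otimes\beta)(\alpha'\otimes\beta')=
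(\alpha\wedge\alpha')\otimes(\beta\wedge\beta')$.
Then $\Sym(U)$ generates a commutative graded algebra
$\cc=\bigoplus_k\cc^k$. The entries of $A^k/k!$ are the $k\times k$ minors of
$A$, and these powers span $\cc^k$. Hence $\cm_k(U)$ is dual to $\cc^k$. Let
$[\Ome]$ be the coefficient of $\Ome\in\cc$ in degree $d$, normalized by
$[A^d]=d!\det A$. We attach to $\Ome$ the polynomial
$$\Ome(A)=[\Ome\, e^A],\qquad A\in \Sym(U).$$
Its gradient $\Ome'(A)$ is the symmetric matrix such that the derivative
of $\Ome$ at $A$ in the direction $B$ is $\tr(\Ome'(A)B)$. For $\xi\in U$ we put
$\xi^2=\xi\otimes\xi$, and $\xi\wedge\Ome$ denotes multiplication by
$\xi\otimes1$.

\begin{lemma}\label{symbol}
(i) The pairing $\cc^k\times\cc^{d-k}\to\RR$ given by $[\,\cdot\,]$ is perfect.
Thus $\Ome\mapsto\Ome(\cdot)$ identifies $\cc^k$ with $\cm_{d-k}(U)$.

(ii) Let $\xi\ne0$. The kernel of $\xi\wedge$ on $\cc^k$ is $\xi^2\cc^{k-1}$, and
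it is identified with $\cm_{d-k}(\xi^\perp)$.
\end{lemma}
{\bf Proof.} Expanding $\det(B+tA)$ we get
$[A^kB^{d-k}]=k!(d-k)!\det B\cdot\tr(\Lambda^kA\,\Lambda^kB^{-1})$. So an element
of $\cc^k$ which annihilates $\cc^{d-k}$ is orthogonal to all $(B^{-1})^k$, and is
zero. This gives (i).

For (ii) let $\xi=e_d$. If $\xi\wedge\Ome=0$, then by symmetry $\Ome$ involves only
tensors $e_I\otimes e_{I'}$ with $d\in I\cap I'$. Hence
$\Ome(\cdot)\in\cm_{d-k}(\xi^\perp)$. Conversely $\xi\wedge$ kills $\xi^2\cc^{k-1}$,
and this space is mapped onto $\cm_{d-k}(\xi^\perp)$ by (i) applied to
$\xi^\perp$. \qed

\medskip
From now on $d=m$. We treat one degree and all degrees at the same time.
Let $\Gamma$ be either $\{k\}$, where $1\leq k\leq m$, or $\{1,\dots,m\}$. Put
$$J=\{m-k\,|\,k\in\Gamma\},\quad \ce=\bigoplus_{k\in\Gamma}\cc^k,\quad
\cm_J=\bigoplus_{j\in J}\cm_j,\quad \nu=\sum_{k\in\Gamma}\nu_k .$$
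Then $\ce^*=\bigoplus_{j\in J}\cc^j$. By (\ref{dim}), $\dim\cm_J(H)=\nu$ for every
hyperplane $H$. Note also that $\nu_k=\nu_{n-k}$.

\subsection{Support functions and valuations.}\label{val}
Extend $h\in C^\infty(S)$ to a $1$-homogeneous function, and let
$x_h:S\to\RR^n$ be its gradient. Then $A_h=dx_h$ is at each point $u$ a symmetric
endomorphism of $T_uS=u^\perp$. It is positive definite everywhere exactly when
$h$ is the support function $h_K$ of a smooth body $K$; we then write $A_K$.
Every smooth function on $S$ is a difference of two such support functions.
For smooth bodies the measure $S(K_1,\dots,K_m)$ has density
\begin{equation}\label{density}
s(K_1,\dots,K_m)=\frac1{m!}[A_{K_1}\cdots A_{K_m}],
\end{equation}
and $V(K_0,\dots,K_m)=\frac1n\int h_{K_0}\,dS(K_1,\dots,K_m)$ for all bodies.
For an arbitrary body the matrix $A_K$ exists almost everywhere, and
$\det A_K$ is the density of the absolutely continuous part of $S(K[m])$
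(see \cite{hug}). By polarization, (\ref{density}) is always the density of the
absolutely continuous part of $S(K_1,\dots,K_m)$.

The spaces $\cc^k(u^\perp)$ form a bundle over $S$, again denoted by $\cc^k$. We
regard its sections as $k$-forms on $S$ with values in $\Lambda^k\RR^n$, and $d$
is the usual exterior derivative. Products $A_{h_1}\cdots A_{h_k}$ are closed.
For a smooth body $K$ put $\Ome_K=\sum_{k\in\Gamma}A_K^k/k!$. This is a closed
section of $\ce$, and
\begin{equation}\label{omega}
\Ome_K(A_L)=\sum_{k\in\Gamma}\binom mk s(K[k],L[m-k]).
\end{equation}

An orthonormal basis of $\RR^n$ gives a chart
$x\mapsto(x,1)/|(x,1)|$ of $S$, $x\in\RR^m$. Pull forms back to the chart, and
project their values by the map $\RR^n\to\RR^m$ which forgets the last
coordinate. This operation is multiplicative, commutes with $d$, and sends $A_h$
to the Hessian $D^2g$ of $g(x)=h(x,1)$. It identifies $\cc(u^\perp)$ with
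$\cc(\RR^m)$, and multiplies $[\,\cdot\,]$ by a positive smooth function. We use
this identification without further mention.

By McMullen \cite{mcmullen-77}, $Val=\bigoplus_{k=0}^nVal_k$. Here $Val_0$ consists
of the constants, and $Val_n$ is spanned by the volume (Hadwiger, see
\cite{schneider}).

\begin{theorem}[Alesker \cite{alesker-man}, Theorem 5.2.1]\label{forms}
The space $Val^{sm}$ consists of the valuations
$K\mapsto c\,\vol(K)+\int_{N(K)}\eta$, where $N(K)$ is the normal cycle and $\eta$ is a
smooth translation invariant $m$-form on $\RR^n\times S$.
\end{theorem}

For smooth $K$ the normal cycle is the graph of $x_{h_K}$. Splitting $\eta$ by its
degree in the variables of $\RR^n$, we obtain the following.

\begin{corollary}\label{potential}
For every $\phi\in\bigoplus_{k\in\Gamma}Val_k^{sm}$ there is a smooth section $\ome$ of
$\ce^*$ such that $\phi(K)=\int_S[\ome\,\Ome_K]\,du$ for all smooth bodies $K$.
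\end{corollary}

Mixed volumes with smooth reference bodies are smooth valuations, by Theorem
\ref{forms} and (\ref{density}).

\subsection{Differential operators.}\label{ops}
We use the formal Cauchy problem in two ways. If a square linear system is solved
for the highest derivatives in $x_m$, then its right hand side can have any
prescribed jet at the origin. Also, the $s$-jet of a solution of the
homogeneous system is determined by the $s$-jets of its Cauchy data on $x_m=0$.
Both facts follow by recursion on Taylor coefficients, over any field of
characteristic zero.

The next lemma is a version of Ore's condition.

\begin{lemma}\label{ore}
Let $T$ be an $N\times N'$ matrix of linear differential operators with smooth
coefficients on an open subset of $\RR^m$, and let $N<N'$. Then on some non-empty
open subset there is a non-zero column $Q$ of differential operators with $TQ=0$.
\end{lemma}
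{\bf Proof.} Let $T$ have order $t$, and look for $Q$ of order $s$. The equation
$Q^*T^*=0$ is a system of $N\binom{s+t+m}{m}$ linear algebraic equations for the
$N'\binom{s+m}{m}$ coefficients of $Q^*$. For large $s$ there are more unknowns than
equations. On an open set where the rank is constant there is a smooth non-zero
solution. \qed

\begin{theorem}[Nash--Moser; \cite{hamilton}, II.2.2.7 and III.1.1.3]\label{nm}
Let $\Phi$ be a smooth non-linear differential operator between vector bundles over
a closed manifold, defined near the zero section, with $\Phi(0)=0$. Assume that its
linearization at $f$ has a right inverse $\ome\mapsto \Psi(f,\ome)$, where $\Psi$ is a
smooth differential operator in $(f,\ome)$, linear in $\ome$. Then $\Phi$ maps every
$C^\infty$-neighborhood of $0$ onto a set containing a $C^\infty$-neighborhood of $0$.
\end{theorem}

\section{Regular tuples of quadratic forms.}\label{regular}
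\setcounter{subsection}{1}\setcounter{theorem}{0}
Let $\cp\subset\Sym(\RR^m)$ be the cone of positive definite matrices, and let
$p=\binom{m+1}2$ be its dimension.

\begin{definition}
A tuple $(A_1,\dots,A_\nu)$ of symmetric matrices is {\itshape regular} if for some
hyperplane $H\subset\RR^m$ no non-zero $\Ome\in\cm_J(H)$ vanishes at all the $A_i$.
\end{definition}

By Lemma \ref{symbol} this means that for some $\xi$ the linear map
\begin{equation}\label{sym}
\Ome\mapsto\big(\xi\wedge\Ome,\ \Ome(A_1),\dots,\Ome(A_\nu)\big)
\end{equation}
is injective on $\ce$.

\begin{proposition}\label{codim}
The tuples which are not regular form a semialgebraic set of codimension greater
than $m$ in $\cp^\nu$.
\end{proposition}

We need two properties of minors.

\begin{lemma}\label{two}
(i) Every non-constant linear combination of minors is an irreducible polynomial on
$\Sym(\RR^m)$.

(ii) Let $A\in\cp$ and $1\leq j<\dim H$. Then $\Ome\mapsto\Ome'(A)$ maps $\cm_j(H)$ onto
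$\Sym(H)$.
\end{lemma}
{\bf Proof.} (i) Such a polynomial is affine on each line with direction $\theta^2$,
$\theta\in\RR^m$. If it equals $FG$, then
$\pt_{\theta^2}F\cdot\pt_{\theta^2}G=0$ identically in $\theta$ and $A$. So one of these two
factors vanishes identically. As the matrices $\theta^2$ span $\Sym(\RR^m)$, either $F$
or $G$ is constant.

(ii) We may assume that $A|_H$ is the identity. We have to show that the differential of
$B\mapsto\Lambda^jB$ is injective there. Its value on $B$ has as eigenvalues all sums of
$j$ eigenvalues of $B$. Since $j<\dim H$, they all vanish only if $B=0$. \qed

\medskip
{\bf Proof} of Proposition \ref{codim}. If $\nu=1$, then $\cm_J(H)$ is spanned by $1$ or by
$\det A|_H$, and every $A\in\cp$ is regular. So assume that $J=\{j\}$ with
$1\leq j\leq m-2$, or that $J=\{0,\dots,m-1\}$ with $m\geq2$.

Let $e_H(A)\in\cm_J(H)^*$ be the evaluation at $A$. It is non-zero for $A\in\cp$, and
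these functionals span $\cm_J(H)^*$. Call $\mathbf A=(A_1,\dots,A_q)\in\cp^q$ a circuit if
the $e_H(A_i)$ are linearly dependent for every $H$, and no proper subtuple has this
property. A non-regular tuple contains a circuit with $2\leq q\leq\nu$. Let
$Z\subset\cp^q$ be a semialgebraic submanifold consisting of circuits, and let $c$ be its
codimension. Then $c\geq1$, and it is enough to prove that $c>m$. Suppose that $c\leq m$.

{\itshape Step 1. Conormal vectors.} Let $\cn\subset\Sym(\RR^m)^q$ be the conormal space of
$Z$ at $\mathbf A$. Call $\xi$, and $H=\xi^\perp$, generic for $\mathbf A$ if any $q-1$ of the
$e_H(A_i)$ are independent and
\begin{equation}\label{gen}
\langle\eta_i\xi,\xi\rangle\ne0\ \mbox{ for some }\eta\in\cn\mbox{ and some }i.
\end{equation}
This condition is open in $(\mathbf A,\xi)$, and for each $\mathbf A$ it holds for a dense set
of $\xi$. For generic $\xi$ there is a relation $\sum\lam_ie_H(A_i)=0$, unique up to a
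factor, and all $\lam_i\ne0$. The space $W$ of those $\Ome\in\cm_J(H)$ which vanish at all
the $A_i$ has dimension $\nu-q+1$. Both $W$ and the line of relations depend smoothly on
$(\mathbf A,\xi)$.

Fix $\Ome\in W$ and differentiate the identity $\sum\lam_i\Ome(A_i)=0$ along $Z$, as in
Terracini's lemma. We get
$$\eta:=(\lam_1\Ome'(A_1),\dots,\lam_q\Ome'(A_q))\in\cn,\qquad \eta_i\xi=0 .$$
Let $\rho(\Ome)$ be the codimension in $\RR^m$ of the common kernel of the $\Ome'(A_i)$. Let
$\delta$ be the dimension of $\{\Ome'(A_1)\,|\,\Ome\in W\}$. Consider the map
$T:\cn\to(\RR^m)^q$, $\eta\mapsto(\eta_i\xi)_i$. Its kernel contains all the vectors $\eta$ just
constructed. Extend one of them to a smooth function $\eta(\xi)$ of the same kind.
Differentiating $\eta_i(\xi)\xi=0$ gives
\begin{equation}\label{dot}
\dot\eta_i\xi=-\eta_i\dot\xi,\qquad\mbox{hence}\qquad\langle\dot\eta_i\xi,\xi\rangle=0 .
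\end{equation}
So the image of $T$ contains a space of dimension $\rho(\Ome)$ all of whose components are
orthogonal to $\xi$. By (\ref{gen}) the image is strictly larger. Therefore
\begin{equation}\label{ineq}
c\geq\dim\mathrm{Ker}\, T+\rho(\Ome)+1,\qquad \dim\mathrm{Ker}\, T\geq\delta .
\end{equation}

{\itshape Step 2. The case $J=\{1\}$.} Here $\nu=p-m$. If the matrices $A_i$ are linearly
dependent everywhere on $Z$, then $c\geq p-q+1>m$. Otherwise choose $\mathbf A$ where they
are independent, and a smooth local family of non-zero $\Ome\in W$. The gradient of $\Ome$ is a
constant matrix, so the line $\RR\eta(\xi)$ determines $(\lam_i)$ up to a factor. The non-zero
form $\sum\lam_iA_i$ vanishes on $\xi^\perp$, and it vanishes on at most two hyperplanes.
Hence the map $\RR\xi\mapsto\RR\eta(\xi)$ is at most two-to-one, and it is an immersion at some
generic $\xi$. There $\eta$ and its derivatives span a subspace of $\cn$ of dimension $m$. By
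(\ref{dot}) and (\ref{gen}) this subspace is proper, so $c>m$. This is a contradiction. From
now on $J\ne\{1\}$.

{\itshape Step 3. Consequences of (\ref{ineq}).} If $\rho(\Ome)=m-1$ for some $\Ome\in W$, then
$\mathrm{Ker}\,T\neq0$ and $c>m$. So for every $\Ome\in W$ there is a non-zero $\zeta\in H$ with
\begin{equation}\label{zeta}
\Ome'(A_i)\zeta=0,\qquad i=1,\dots,q.
\end{equation}
For $m=2$ this is impossible, since a non-zero $\Ome\in W$ is a non-constant affine function of
$A|_H$. Thus $m\geq3$, and $m=3$ occurs only with $J=\{0,1,2\}$.

We claim that $q\geq2m-2$. Suppose that $q\leq2m-3$. The space $W$ has codimension $q-1$ in
$\cm_J(H)$, so Lemma \ref{two}(ii) gives
$$\delta\geq\tbinom m2-q+1\geq\tbinom m2-2m+4\geq m-2 .$$
For $m=3$ we may add the constants to $W$ without changing $\delta$, and we get $\delta\geq2$. So
always $\delta\geq\max\{2,m-2\}$. A space of symmetric matrices of dimension at least $2$ contains
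a matrix of rank at least $2$. Hence $\rho(\Ome)\geq2$ for some $\Ome\in W$, and (\ref{ineq}) gives
$c>m$. The claim follows.

{\itshape Step 4. A count of dimensions.} Fix $\xi$, and shrink $Z$ so that $\xi$ is generic for
all its points. The pairs $(\mathbf A,\RR\Ome)$ with $\mathbf A\in Z$ and $0\neq\Ome\in W$ form a set
$X$ of dimension
$$\dim X=q(p-1)+\nu-c .$$
Each pair admits a line $\RR\zeta\subset H$ as in (\ref{zeta}). Such lines form a space of dimension
$m-2$.

Consider first the pairs for which, for some such $\zeta$, the polynomial vector $\Ome'(A)\zeta$ is
not identically zero. Its degree is less than that of $\Ome$. By Lemma \ref{two}(i) the equations
$\Ome(A)=0$, $\Ome'(A)\zeta=0$ define a set of codimension at least $2$. So these pairs form a set of
dimension at most $q(p-2)+(\nu-1)+(m-2)$. This is less than $\dim X$, because $q\geq2m-2$ and $c\leq m$.

For the remaining pairs $\Ome$ depends only on the restriction of $A$ to $H'=H\cap\zeta^\perp$, so
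$\Ome\in\cm_J(H')$. Put $\nu'=\dim\cm_J(H')$. These pairs must exist, and
\begin{equation}\label{last}
\dim X\leq q(p-1)+(\nu'-1)+(m-2).
\end{equation}
Consequently $\nu-\nu'\leq2m-3$. We go through the possible $J$.

If $J=\{m-2\}$, then $\cm_J(H')$ is spanned by $\det A|_{H'}$. It has no zeros in $\cp$, so there are no
such pairs.

If $J=\{j\}$ with $2\leq j\leq m-3$, then $m\geq5$ and $\nu\geq\nu_3=m(m-1)^2(m-2)/12$. By (\ref{dim}),
$$\nu-\nu'=\nu\,\frac{j(2m-j-1)}{m(m-1)}\geq\frac{(m-1)(m-2)(2m-3)}6>2m-3 .$$

If $J=\{0,\dots,m-1\}$ and $m\geq4$, then $\nu-\nu'=C_m-C_{m-1}>2m-3$.

There remains $m=3$, $J=\{0,1,2\}$. Here $\nu=5$, $\nu'=2$, and (\ref{last}) is an equality. So for some
fixed $\zeta$ and $\Ome$ the set $Z$ contains a non-empty open subset of $\{\Ome=0\}^q$. Now
$\{\Ome=0\}=\{A\,|\,\langle Av,v\rangle=t\}$, where $H'=\RR v$. If a plane $H_1$ does not contain $v$, this
affine hyperplane restricts onto $\Sym(H_1)$. Hence $Z$ contains a tuple with independent
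$e_{H_1}(A_i)$, which is not a circuit.

Every case has led to a contradiction. \qed

\section{A differential left inverse.}\label{inverse}
\subsection{The system in a chart.}
Let $g_0,\dots,g_\nu$ be functions on $\RR^m$. We study the system
\begin{equation}\label{system}
d\Ome=0,\qquad\Ome(D^2g_i)=0\quad(0\leq i\leq\nu)
\end{equation}
for a function $\Ome:\RR^m\to\ce$, where $d\Ome=\sum e_l\wedge\pt_l\Ome$. We treat the derivatives of the
$g_i$ as independent variables.

Let $R$ be the ring of complex polynomials in the variables $g_{i,\alpha}$, $|\alpha|\geq2$, and let
$R_s$ be the subring where $|\alpha|\leq s$. Let $A_i$ be the matrix of the $g_{i,\alpha}$ with
$|\alpha|=2$. Let $\mathcal F$ be the free $R$-module whose basis consists of symbols for all the
derivatives $\pt^\alpha\Ome$ of the components of $\Ome$. The total derivatives $D_1,\dots,D_m$ act on
$R$ and on $\mathcal F$; we write $Da=(D_1a,\dots,D_ma)$. Let $\mathcal F_0$ be the submodule generated by
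the components of $d\Ome$, the expressions $\Ome(A_i)$, and all their total derivatives. The sign $\equiv$
means equality modulo $\mathcal F_0$, component by component. Define the ideal
$$I=\{a\in R\,|\,a\,\Ome\equiv0\}.$$
For $a\in I$ and any smooth $g_i$ and $\Ome$, the product $a\,\Ome$ is obtained from the left hand sides of
(\ref{system}) by differential operators. Their coefficients are polynomials in the derivatives of the $g_i$.

\begin{proposition}\label{local}
For $s$ large, the real common zeros of $I\cap R_s$ at which all $A_i$ are positive definite form a
semialgebraic set of codimension greater than $m$.
\end{proposition}

The proof rests on two lemmas.

\begin{lemma}\label{nonzero}
$I\neq0$.
\end{lemma}
{\bf Proof.} Let $F$ be the field of fractions of $R$ and put $\mathcal Q=F\otimes_R(\mathcal F/\mathcal F_0)$.
The total derivatives act on $\mathcal Q$. We have to show that $\Ome$ vanishes in $\mathcal Q$.

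Introduce the power series $\hat A_i(y)=\sum_\alpha D^\alpha A_i\,y^\alpha/\alpha!$ with coefficients in $F$. Let
$\mathcal S\subset\ce\otimes F[[y]]$ be the space of solutions of the equations $d\Psi=0$ and
$\Psi(\hat A_i)=0$ for $1\leq i\leq\nu$. The equation with $i=0$ is omitted here. The map (\ref{sym}) with
$\xi=e_m$ is injective over $F$, because it is injective for some real matrices. So the equations $d\Psi=0$ and
$\pt_m(\Psi(\hat A_i))=0$ express $\pt_m\Psi$ through $\Psi$ and its other first derivatives. Therefore the
$s$-jets of the elements of $\mathcal S$ form a space of dimension $O(s^{m-1})$ over $F$.

For $f\in\CC[y]$ consider the derivation
$\delta_f=\sum_{|\alpha|\geq2}\pt^\alpha f(0)\,\pt/\pt g_{0,\alpha}$ of $F$, acting on the coefficients of power
series. We have $\delta_f\hat A_0=D^2f$, and $\delta_f\hat A_i=0$ for $i\geq1$. In particular
$\delta_f\mathcal S\subset\mathcal S$.

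We prove by induction on $l$ that $(\pt_{B_1}\cdots\pt_{B_l}\Ome)(A_0)=0$ in $\mathcal Q$ for all constant
symmetric matrices $B_1,\dots,B_l$. Here $\pt_B$ is the directional derivative of the polynomial $\Ome(\cdot)$.
For $l=0$ this holds by definition. Assume it for $l$, and abbreviate $\pt=\pt_{B_1}\cdots\pt_{B_l}$. Let
$\ell:\mathcal Q\to F$ be any $F$-linear functional, and put
$\hat\Ome=\sum_\alpha\ell(\pt^\alpha\Ome)\,y^\alpha/\alpha!$. By the Leibniz rule $\hat\Ome\in\mathcal S$ and
$(\pt\hat\Ome)(\hat A_0)=0$. Apply $\delta_f$ to the last identity:
$$\tr(G\,D^2f)=-\big(\pt\,\delta_f\hat\Ome\big)(\hat A_0),\qquad G:=(\pt\hat\Ome)'(\hat A_0).$$
As $f$ varies, the $s$-jets of the right hand side span a space of dimension $O(s^{m-1})$. If $G(0)\ne0$, then by the
formal Cauchy problem the $s$-jets of the left hand side span the space of all jets, of dimension $\binom{s+m}m$.
Hence $G(0)=\ell\big((\pt\Ome)'(A_0)\big)=0$. Since $\ell$ is arbitrary, this is the statement for $l+1$.

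Thus all derivatives of the polynomial $\Ome(\cdot)$ at $A_0$ vanish in $\mathcal Q$, and so does $\Ome$. \qed

\medskip
Let $\Delta(\xi)\in R_2[\xi]$ denote any maximal minor of the map (\ref{sym}), that is, a minor of size $\dim\ce$.
The next lemma is an algebraic form of a familiar fact: a solution cannot be supported on a non-characteristic
hypersurface.

\begin{lemma}\label{descent}
Let $a,b\in R$ and $ab^t\in I$ with $t\geq1$. Then $\Delta(Db)\,a^2b^{t-1}\in I$.
\end{lemma}
{\bf Proof.} We have $a^2b^t\Ome\equiv0$. Applying $d$ and using $d\Ome\equiv0$ we get
$$(2ab^t\,Da+t\,a^2b^{t-1}Db)\wedge\Ome\equiv0 .$$
The first summand contributes nothing, since $ab^t\in I$. So $\Psi=a^2b^{t-1}\Ome$ satisfies $Db\wedge\Psi\equiv0$ and
$\Psi(A_i)\equiv0$. Cramer's rule gives $\Delta(Db)\Psi\equiv0$. \qed

\medskip
{\bf Proof} of Proposition \ref{local}. Let $X_s$ be the complex zero set of $I\cap R_s$ in the affine space with
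coordinate ring $R_s$. Let $\Sigma$ be the set of points at which all the minors $\Delta(\xi)$ vanish identically in $\xi$.
The real positive definite points of $\Sigma$ have codimension greater than $m$, by Proposition \ref{codim}. Call an
irreducible component of $X_s$ essential if it is not contained in $\Sigma$. It suffices to show that for some $s$ all
essential components have codimension greater than $m$.

Suppose not, and let $c_s\leq m$ be the least codimension of an essential component of $X_s$. Every essential
component of $X_{s+1}$ lies in the preimage of an essential component of $X_s$. So $c_s$ does not decrease, and it is
eventually equal to some $c$. By Lemma \ref{nonzero}, $c\geq1$. From then on each essential component of codimension
$c$ is the full preimage of one from the previous level. There are finitely many of them, so one of them persists at
all higher levels. Its ideal generates a non-zero prime ideal $\fp\subset R$ with $I\subset\fp$. Moreover $\fp\cap R_s$ is a
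minimal prime over $I\cap R_s$ for all large $s$. Hence
\begin{equation}\label{minimal}
\mbox{for every $b\in\fp$ there are $a\notin\fp$ and $t\geq1$ with $ab^t\in I$.}
\end{equation}

Now let $s\geq2$ be the least integer such that $\fp$ is generated by $\fp\cap R_s$, and let $Y$ be the zero set of
$\fp\cap R_s$. There is $b\in\fp\cap R_s$ such that $b_{i,\alpha}:=\pt b/\pt g_{i,\alpha}\notin\fp$ for some $i$ and some
$|\alpha|=s$. Indeed, otherwise $\fp\cap R_s$ is stable under these partial derivatives. By Taylor's formula it is then
generated by elements of $R_{s-1}$, where $R_1=\CC$, and this is impossible.

Choose a point of $Y\setminus\Sigma$ where this $b_{i,\alpha}$ does not vanish. Over that point $Db$ is an affine function of
the variables of order $s+1$. The linear part of $D_lb$ is $\sum_{i,|\alpha|=s}b_{i,\alpha}\,g_{i,\alpha+e_l}$. These $m$ linear
forms are independent. For a relation with coefficients $v_l$ means that
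$(\sum_lv_lz_l)(\sum_\alpha b_{i,\alpha}z^\alpha)=0$ in $\CC[z]$ for every $i$, and then $v=0$. So $Db$ takes all values in
$\CC^m$ over our point. Since the point is outside $\Sigma$, some minor satisfies $\Delta(Db)\notin\fp$.

Start from (\ref{minimal}) and apply Lemma \ref{descent} $t$ times. We obtain an element of $I$ outside $\fp$, a
contradiction. \qed

\subsection{The system on the sphere.}
We give the set of smooth bodies the $C^\infty$-topology of their support functions. For a section $\Ome$ of $\ce$, the
form $d\Ome$ is a section of $\mathcal H=\bigoplus_{k\in\Gamma}\Lambda^{k+1}T^*S\otimes\Lambda^k\RR^n$.

\begin{proposition}\label{global}
There is an open dense set $\mathcal U$ of tuples $h=(h_0,\dots,h_\nu)$ of support functions of smooth bodies with the
following property. For $h\in\mathcal U$ there are linear differential operators $M_0^h,\dots,M^h_\nu$ and $M^h$ on $S$ such that
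\begin{equation}\label{left}
\Ome=\sum_{i=0}^\nu M_i^h\big(\Ome(A_{h_i})\big)+M^h(d\Ome)
\end{equation}
for every smooth section $\Ome$ of $\ce$. Near each point of $\mathcal U$ the operators can be chosen of bounded order, with
coefficients which are smooth functions of a finite jet of $h$.
\end{proposition}
{\bf Proof.} Cover $S$ by finitely many compact cubes lying in charts of the kind described in Subsection \ref{val}.
Take $s$ from Proposition \ref{local}. Let $\mathcal U$ consist of those $h$ whose $s$-jet, at every point of every cube, is
not a common zero of $I\cap R_s$. This set is open by compactness. The jets to be avoided form a finite union of
submanifolds of codimension greater than $m=\dim S$. So $\mathcal U$ is dense, by Thom's transversality theorem (see \cite{gg}).

Let $h\in\mathcal U$. Each point of $S$ has a neighborhood on which some $a\in I$ is bounded away from zero, for $h$ and for
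all nearby tuples. Divide the identity $a\,\Ome\equiv0$ by $a$ and take real parts. This gives (\ref{left}) on that
neighborhood. Multiply finitely many of these identities by a partition of unity and add them. \qed

\section{Mixed area measures.}\label{area}
\setcounter{subsection}{1}\setcounter{theorem}{0}
In this section $\Gamma=\{k\}$ and $j=n-k-1$. A bold letter denotes a $j$-tuple of smooth bodies.

\begin{theorem}\label{area-1}
Let $1\leq k\leq n-1$.

(i) For $(L_0,\dots,L_{\nu_k})$ in an open dense set of tuples of smooth bodies, every $\phi\in Val_k^{sm}$ has the form
(\ref{rep}).

(ii) If $N<\nu_k$, then for any $\mathbf L_1,\dots,\mathbf L_N$ the valuations
$$K\mapsto\sum_{i=1}^N\int_Sf_i\,dS(K[k],\mathbf L_i),\qquad f_i\in C(S),$$
are not dense in $Val_k$.
\end{theorem}

Let us say that $\mathbf L_1,\dots,\mathbf L_N$ {\itshape generate locally} if for every $\mathbf C$ there are linear
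differential operators $Q_i$ on $S$, with smooth coefficients, such that
$$s(K[k],\mathbf C)=\sum_{i=1}^NQ_i\,s(K[k],\mathbf L_i)\quad\mbox{for all smooth bodies }K.$$
By continuity the same identity then holds for the measures of all convex bodies $K$, in the sense of distributions.

\begin{theorem}\label{area-2}
Let $1\leq k\leq n-2$. The least $N$ for which some $\mathbf L_1,\dots,\mathbf L_N$ generate locally is $\nu_k+1$.
\end{theorem}

For the lower bounds we need a supply of closed sections. Call a section of $\cc^k$ {\itshape Hessian} if locally it is a
finite sum of products $A_{h_1}\cdots A_{h_k}$. By polarization, each such product is a linear combination, with constant
coefficients, of sections $A_K^k$ with $K$ smooth.

By Lemma \ref{symbol} we can choose constant matrices $B_1,\dots,B_{\nu_k}$ such that the elements $e_m^2B_\beta^{k-1}$
form a basis of $e_m^2\cc^{k-1}$. In a chart define the operator
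\begin{equation}\label{E}
E_k(g_1,\dots,g_{\nu_k})=\sum_\beta D^2g_\beta\cdot B_\beta^{k-1}.
\end{equation}
Its values are Hessian sections. Its symbol is injective at $\xi=e_m$, hence at generic $\xi$. Comparing principal symbols,
we see that $E_kQ\ne0$ for every non-zero column $Q$ of differential operators.

Given $\mathbf L_1,\dots,\mathbf L_N$, put $P\Ome=\big([\Ome\,A_{L_{i,1}}\cdots A_{L_{i,j}}]\big)_{i=1}^N$. Thus $P(A_K^k)$ is
$m!$ times the column of the densities $s(K[k],\mathbf L_i)$.

\medskip
{\bf Proof} of Theorem \ref{area-1}. (i) Let the support functions $h_i$ of the $L_i$ form a point of $\mathcal U$. Take $\ome$
from Corollary \ref{potential}. For smooth $K$ we have $d\Ome_K=0$, so (\ref{left}) gives
$$\phi(K)=\sum_i\int_S\big((M_i^h)^*\ome\big)\,\Ome_K(A_{L_i})\,du .$$
By (\ref{omega}) this is (\ref{rep}). Both sides of (\ref{rep}) are continuous in $K$, so it holds for all bodies.

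(ii) Apply Lemma \ref{ore} to $T=PE_k$. On some open set we get $Q\ne0$ with $PE_kQ=0$. Choose a function $g$ with compact
support in this set such that $\Ome=E_kQg\ne0$, and extend $\Ome$ by zero to $S$. Each $B_\beta$ coincides near the support of
$g$ with $A_h$ for some $h\in C^\infty(S)$. Therefore $\Ome=\sum_lc_lA_{K_l}^k$ on all of $S$, with finitely many smooth bodies $K_l$.

Since $P\Ome=0$, the continuous functional $\phi\mapsto\sum c_l\phi(K_l)$ vanishes on all the valuations in (ii). Since
$\Ome\neq0$, Lemma \ref{symbol}(i) gives a tuple $\mathbf C$ with $\sum c_lS(K_l[k],\mathbf C)\ne0$. So this functional is not
zero on $Val_k$. \qed

\medskip
{\bf Proof} of Theorem \ref{area-2}. For $h\in\mathcal U$ the tuples $L_i[j]$, $0\leq i\leq\nu_k$, generate locally. To see this,
put $\Ome=\Ome_K$ in (\ref{left}) and pair it with $A_{C_1}\cdots A_{C_j}$.

Suppose that $N\leq\nu_k$ tuples generate locally. Adding tuples, we may assume that $N=\nu_k$. The products
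$A_{C_1}\cdots A_{C_j}$ provide local frames of $\cc^j=(\cc^k)^*$. Using a partition of unity we get a differential operator $M$
with $\Ome=MP\Ome$ for $\Ome=A_K^k$. The same identity then holds for all Hessian sections, on any open set. We now work in a
chart $\RR^m$. With $T=PE_k$ we have $E_k=MT$.

We claim that $d\circ M=0$. Otherwise some row $(q_1,\dots,q_N)$ of this operator has a non-zero entry, say $q_1$. Restrict to
an open set where the principal symbol of $q_1$ is a non-zero polynomial at every point. Let $T_1,\dots,T_N$ be the rows of $T$.
From $dE_k=0$ we get $\sum q_iT_i=0$. By Lemma \ref{ore}, on a smaller open set there is $Q\ne0$ with $T_iQ=0$ for $i\geq2$. Then
$q_1T_1Q=0$, and so $T_1Q=0$. Thus $E_kQ=MTQ=0$, which is impossible. The claim is proved.

Write $\RR^m=\RR^{k+1}\times\RR^{m-k-1}$, and let $y$ be the first component. On the set $\{y\neq0\}$ consider
$$\Ome=\frac{y_1}{|y|}\,(D^2|y|)^k .$$
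This section is Hessian. Indeed, if $a(y)$ is $1$-homogeneous, then at the points of the unit sphere $S^k\subset\RR^{k+1}$
$$D^2a\cdot(D^2|y|)^{k-1}=\tfrac1k(\Delta_{S^k}a+ka)\,(D^2|y|)^k .$$
Both $\Ome$ and the left hand side are homogeneous of degree $-k$, and the elliptic equation $\Delta_{S^k}a+ka=ky_1$ is locally
solvable on $S^k$. Identify $\Lambda^k\RR^{k+1}$ with $\RR^{k+1}$. Then
$$\int_{S^k}\Ome=\pm k!\int_{S^k}y_1\,y\,dy\ne0 .$$
Let $\chi$ be a smooth function with compact support in $\{y\ne0\}$, equal to $1$ near $S^k$. The form $M(\chi P\Ome)$ is smooth
and closed on all of $\RR^m$, and it equals $\Ome$ near $S^k$. This contradicts Stokes' theorem. \qed

\begin{remark}
For $k=1$ and $k=n-1$ we have $\nu_k=1$, and one term is enough in (\ref{rep}). For $k=n-1$ this is contained in Corollary
\ref{potential}. For $k=1$ that corollary gives $\phi(K)=\int_S\psi h_K\,du$, with $\psi$ smooth and orthogonal to the linear
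functions. It remains to solve $\Delta_Sf+mf=\psi$. For $n\geq3$ this solution is not local, in agreement with Theorem \ref{area-2}.
\end{remark}

\section{Mixed volumes.}\label{volumes}
We return to both choices of $\Gamma$, and put
$$v(K,L)=\sum_{k\in\Gamma}\binom nkV(K[k],L[n-k]).$$
If $\Gamma=\{1,\dots,m\}$, then $v(K,L)=\vol(K+L)-\vol(K)-\vol(L)$.

\subsection{The upper bound.}
\begin{theorem}\label{upper}
There are smooth bodies $L_0,\dots,L_\nu$ with the following property. For every $\phi\in\bigoplus_{k\in\Gamma}Val_k^{sm}$ there are
smooth bodies $L_0',\dots,L_\nu'$ and a number $c$ such that
$$\phi(K)=c\sum_{i=0}^\nu\big(v(K,L_i')-v(K,L_i)\big)$$
for all convex bodies $K$. In particular $w(n,k)\leq2\nu_k+2$ and $w(n)\leq2C_{n-1}+2$.
\end{theorem}
{\bf Proof.} Define the operator $d^*$ from sections of $\mathcal H^*$ to sections of $\ce^*$ by
$\int_S[(d^*\theta)\,\Ome]\,du=\int_S\langle\theta,d\Ome\rangle\,du$. For $a\in C^\infty(S)$ put $G(a)=\sum_{j\in J}A_a^j/j!$, so that
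$\Ome(A_a)=[G(a)\Ome]$. Transposing (\ref{left}), we get for every section $\ome$ of $\ce^*$
\begin{equation}\label{right}
\ome=\sum_i\big((M_i^h)^*\ome\big)\,G(h_i)+d^*(M^h)^*\ome .
\end{equation}

Fix $h\in\mathcal U$, and let $L_i$ be the body with support function $h_i$. For $f=(f_0,\dots,f_\nu)$ near zero and a section $\theta$
of $\mathcal H^*$ put
$$\Phi(f,\theta)=\sum_if_i\int_0^1G(h_i+tf_i)\,dt+d^*\theta .$$
Let $L_{i,t}$ have support function $h_i+tf_i$, and put $L'_i=L_{i,1}$. For smooth $K$, formula (\ref{omega}) gives
$\frac d{dt}v(K,L_{i,t})=\int_Sf_i\,[G(h_i+tf_i)\Ome_K]\,du$. Since $d\Ome_K=0$, it follows that
$$\int_S[\Phi(f,\theta)\,\Ome_K]\,du=\sum_i\big(v(K,L_i')-v(K,L_i)\big).$$
Take $\ome$ from Corollary \ref{potential}. It is enough to solve $\Phi(f,\theta)=\varepsilon\ome$ with $f$ small and some
$\varepsilon>0$. We check the hypothesis of Theorem \ref{nm}.

Let $a,b,z\in C^\infty(S)$, let $j\in J$, $j\geq1$, and let $\Ome$ be a section of $\cc^{m-j}$. In the algebra of forms with values in
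$\Lambda\RR^n$ we have
$$d(x_ax_bA_z^{j-1}\Ome)=(x_aA_b-x_bA_a)A_z^{j-1}\Ome\pm x_ax_bA_z^{j-1}d\Ome .$$
The form $A_bA_z^{j-1}\Ome$ takes values in $\Lambda^m(u^\perp)$. So only the normal component $a(u)u$ of $x_a$ contributes to its product
with $x_a$. The same holds with $a$ and $b$ interchanged. Integrating over $S$ we find
$$(aA_b-bA_a)A_z^{j-1}=d^*\beta_j(a,b,z),$$
where $\beta_j$ is a differential expression, polynomial in its arguments and linear in $b$.

Use this with $a=f_i$, $b=\dot f_i$, $z=h_i+tf_i$. The linearization of $\Phi$ becomes
\begin{align*}
D\Phi(f,\theta)(\dot f,\dot\theta)
&=\sum_i\dot f_i\int_0^1\Big(G(h_i+tf_i)+t\frac d{dt}G(h_i+tf_i)\Big)dt
+d^*\big(\dot\theta+\beta(f,\dot f)\big)\\
&=\sum_i\dot f_i\,G(h_i+f_i)+d^*\big(\dot\theta+\beta(f,\dot f)\big),
\end{align*}
where $\beta$ is a differential expression linear in $\dot f$. By (\ref{right}) at the point $h+f$, a right inverse is
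$$\dot f_i=(M_i^{h+f})^*\ome,\qquad\dot\theta=(M^{h+f})^*\ome-\beta(f,\dot f).$$
By Proposition \ref{global} this is a smooth differential operator in $(f,\ome)$. So Theorem \ref{nm} applies. The resulting identity
extends from smooth $K$ to all $K$ by continuity. \qed

\subsection{The lower bounds.}
\begin{theorem}\label{lower}
Let $1\leq k\leq n-1$ and $r=n-k$.

(i) $w(n,k)\geq\nu_k$ and $w(n)\geq C_{n-1}$.

(ii) Suppose that every $\phi\in Val_k^{sm}$ is a linear combination of $N$ mixed volumes $V(\cdot[k],L_1,\dots,L_r)$ with smooth bodies
$L_i$. Then $N\geq\nu_k/r$.

(iii) Suppose the same with arbitrary convex bodies $L_i$. Then
$$N\geq\frac{2\nu_k}{r^2(r+1)} .$$
\end{theorem}

We first attach a tensor field to a combination of mixed volumes.

\begin{lemma}\label{theta}
Let $\phi=\sum_lc_lV(\cdot[k],L_{l,1},\dots,L_{l,r})$ be a finite sum with arbitrary convex bodies. Then the section
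$$\Theta_\phi=\sum_lc_lA_{L_{l,1}}\cdots A_{L_{l,r}}$$
of $\cc^r$ depends, up to a null set, only on $\phi$.
\end{lemma}
{\bf Proof.} Let $\phi=0$. We polarize in $K$ and use that support functions span a dense subspace of $C(S)$. This gives
$\sum_lc_lS(K_2,\dots,K_k,L_{l,1},\dots,L_{l,r})=0$ for all smooth $K_2,\dots,K_k$. Taking the absolutely continuous part, we get
$[A_{K_2}\cdots A_{K_k}\Theta_\phi]=0$ almost everywhere. Finitely many of the products $A_{K_2}\cdots A_{K_k}$ span $\cc^{k-1}$ at every
point. Since $k-1+r=m$, Lemma \ref{symbol}(i) shows that $\Theta_\phi=0$ almost everywhere. \qed

\medskip
{\bf Proof} of Theorem \ref{lower}. We work near the origin of a chart. Let $\mathcal X_k\subset Val_k^{sm}$ be the span of the mixed
volumes with smooth reference bodies. The germs of $\Theta_\phi$, $\phi\in\mathcal X_k$, include all the germs $E_r(g)$ from (\ref{E}). The
symbol of $E_r$ at $e_m$ is injective. By the formal Cauchy problem, $\nu_r=\nu_k$ suitable components of $E_r(g)$ can have arbitrary jets.
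So the $s$-jets of the $\Theta_\phi$ at the origin form a vector space of dimension at least $\nu_k\binom{s+m}m$. If $\phi$ runs over
$\bigoplus_{k\in\Gamma}\mathcal X_k$ and we record $\Theta$ for every homogeneous component, the dimension is at least $\nu\binom{s+m}m$.

For $\phi=\sum_{i=1}^Nc_iv(\cdot,L_i)$ with smooth $L_i$, these jets are polynomial functions of the $c_i$ and of the $(s+2)$-jets of the
$h_{L_i}$. If all $\phi$ have this form, then
$$N\Big(1+\binom{s+m+2}{m}\Big)\geq\nu\binom{s+m}m .$$
Letting $s\to\infty$ we get $N\geq\nu$, which is (i). In (ii) there are $Nr$ support functions in place of $N$, and we get $Nr\geq\nu_k$.

For (iii), let $\mathcal R\subset\cc^r(\RR^m)$ be the set of sums of $N$ products of $r$ symmetric matrices. It is semialgebraic, and its
closure has dimension at most $Nr\binom n2$. By (\ref{dim}),
$$\dim\cc^r(\RR^m)=\frac{n(n-1)}{r(r+1)}\,\nu_k .$$
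Suppose that $N<2\nu_k/(r^2(r+1))$. Then some element of $\cc^r$ is outside the closure of $\mathcal R$. It is the value of $\Theta_\phi$ at
the origin for some $\phi\in\mathcal X_k$. By continuity $\Theta_\phi\notin\mathcal R$ on a neighborhood of the origin. By Lemma \ref{theta}
this $\phi$ is not a linear combination of $N$ mixed volumes. \qed

\end{document}
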